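\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\bS}{\mathbf{S}}
\newcommand{\p}{\partial}
\newcommand{\abs}[1]{\lvert#1\rvert}
\newcommand{\norm}[1]{\lVert#1\rVert}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\sgn}{sgn}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{assumption}{Assumption}
\renewcommand{\theassumption}{\Alph{assumption}}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title{A short proof of global attraction for a nonlinear oscillator
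coupled to the Klein-Gordon field}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Alexander and Andrew Komech proved that every finite energy solution of the
one-dimensional Klein-Gordon equation with a $\mathbf{U}(1)$-invariant
polynomial nonlinearity at one point approaches the set of solitary waves in
the local energy seminorms. We give a short self-contained proof of this theorem.

One convolution in time separates the radiation from the rest of the solution.
An odd reflection gives the spectral inclusion for omega-limit trajectories,
and the maximum principle in a half-disc shows that they have a single
frequency. The proof does not use quasimeasures, limiting absorption or Bessel
functions, and it does not invoke the Titchmarsh convolution theorem. It applies
without change to entire potentials. An example shows that real analyticity of
the potential is not enough.
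\end{abstract}

\section{Introduction}
\label{sect-introduction}

A Hamiltonian wave equation conserves energy, but its solutions can still
settle down in bounded regions by sending energy to infinity. This is the
source of local decay in nonlinear scattering \cite{MS72} and of the asymptotic
stability of solitary waves \cite{SW90,BP92}. For a few models, solitary waves
are known to attract all solutions of finite energy. The basic
$\mathbf{U}(1)$-invariant example is
\begin{equation}\label{KG}
\ddot\psi(x,t)=\psi''(x,t)-m^2\psi(x,t)+\delta(x)F(\psi(0,t)),
\qquad x,t\in\R,
\end{equation}
with $m>0$, complex-valued $\psi$, and $F(\psi)=\alpha(\abs{\psi}^2)\psi$.
Let $\alpha$ be a nonconstant real polynomial with negative leading coefficient.
Komech and Komech \cite{KK07} proved that then every finite energy solution
tends, as $t\to\pm\infty$, to the set of solitary waves
$\phi_\omega(x)e^{-i\omega t}$, in the local energy seminorms.
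Our purpose is to give a simpler proof of this theorem.

\begin{remark}
It was asked in \cite{KK07} whether the nonlinearity has to be polynomial.
Our proof only needs $\alpha$ to be entire and nonconstant, together with the
lower bound on the potential that gives global existence. For real analytic
$\alpha$ the theorem can fail; see Appendix~\ref{sect-example}.
\end{remark}

The closest earlier work is the following.
\begin{enumerate}
\item
The case $m=0$, where the limit states are static, is treated in \cite{K95}.

\item
The theorem for $m>0$ was announced in \cite{K03,KK06}. The proof in
\cite{KK07} removes two dispersive components from the solution, using boundary
values of its Fourier-Laplace transform. The resulting multiplier
$e^{i\abs{x}\sqrt{\omega^2-m^2}}$ is not smooth at $\omega=\pm m$, and a
calculus of quasimeasures is developed to deal with it. The last step is the
Titchmarsh convolution theorem \cite{T26}. The method was extended to several
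oscillators \cite{KK10} and to three dimensions \cite{Kop17}. It is surveyed in
\cite{KK08,KKop20}.

\item
A shorter version, without quasimeasures, was found in \cite{KK09} for the mean
field interaction. It keeps the Fourier-Laplace transform, a separate treatment
of the points $\pm m$, and the Titchmarsh theorem. The convergence obtained
there loses $\varepsilon$ derivatives relative to the local energy seminorms.

\item
For translation-invariant equations with polynomial and certain algebraic
nonlinearities, Comech \cite{C19} showed that finite energy solutions with
compact time spectrum have one frequency. His proof extends the Titchmarsh
theorem to partial convolutions.
\end{enumerate}

We keep the outline of \cite{KK07}: pass to an omega-limit trajectory, confine
its time spectrum to $[-m,m]$, show that the nonlinearity does not enlarge this
spectrum, and deduce that the spectrum is a point. Two further ideas from that
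paper appear in Section~\ref{sect-splitting}. The energy bound makes the
spectral density square integrable outside $[-m,m]$, and the radiation agrees
with a free wave on each half-line.

The main simplification is that we never solve the equation at frequencies in
$[-m,m]$, so no singular multiplier appears. The spectral representation of
\cite{KK07}, and all the analysis behind it, is replaced by a convolution in
time (Proposition~\ref{prop-decay}) and a short uniqueness lemma
(Lemma~\ref{lemma-unique}). In the last step we prove directly the one fact that
is needed about spectra of products (Lemma~\ref{lemma-liouville}). The method of
that lemma is classical; see Remark~\ref{remark-classical}. Beyond basic real and
complex analysis, the only result we quote is the Paley-Wiener-Schwartz theorem.

\bigskip
Section~\ref{sect-results} contains the statement of the theorem.
We remove the radiation in Section~\ref{sect-splitting}, construct the
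omega-limit trajectories in Section~\ref{sect-bound}, and identify them in
Section~\ref{sect-spectral}. Appendix~\ref{sect-example} gives the example
mentioned above. Appendix~\ref{sect-existence} proves global well-posedness, so
that no result of \cite{KK07} is assumed.

\section{Main results}
\label{sect-results}

\subsection*{Model}

Put $L=\p_t^2-\p_x^2+m^2$ and $\Psi(t)=(\psi(\cdot,t),\dot\psi(\cdot,t))$.
We study distributional solutions of
\begin{equation}\label{KG-cp}
L\psi=\delta(x)F(\psi(0,t)),\qquad \Psi(0)=\Psi_0.
\end{equation}
The force is $F=-\nabla U$, where $U(\psi)=u(\abs{\psi}^2)$ is a function on
$\C=\R^2$ and $u\in C^2([0,\infty))$ is real. Thus
\[
F(\psi)=\alpha(\abs{\psi}^2)\psi,\qquad \alpha=-2u'.
\]

\begin{definition}
The energy space is $\E=H^1(\R)\oplus L^2(\R)$. For $\Psi=(\psi,\pi)\in\E$ let
\[
\norm{\Psi}_{\E,R}^2
=\int_{-R}^{R}\bigl(\abs{\pi}^2+\abs{\psi'}^2+m^2\abs{\psi}^2\bigr)\,dx,
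\qquad
\norm{\Psi}_{\E}=\norm{\Psi}_{\E,\infty}.
\]
We write $\E_F$ for $\E$ with the metrizable topology given by the seminorms
with $R<\infty$.
\end{definition}

The energy is $\mathcal{H}(\Psi)=\frac12\norm{\Psi}_\E^2+U(\psi(0))$.
We will use the Sobolev inequality
\begin{equation}\label{sobolev}
\norm{\psi}_{L^\infty}^2\le\norm{\psi}_{L^2}\norm{\psi'}_{L^2}
\le\frac{1}{2m}\norm{\Psi}_\E^2.
\end{equation}

\subsection*{Global well-posedness}

Suppose that there are constants $A\in\R$ and $B\in[0,m)$ with
\begin{equation}\label{bound-below}
U(\psi)\ge A-B\abs{\psi}^2,\qquad\psi\in\C.
\end{equation}

\begin{theorem}\label{theorem-wp}
Under condition \eqref{bound-below}, problem \eqref{KG-cp} has exactly one
solution $\Psi\in C(\R,\E)$ for each $\Psi_0\in\E$. Its energy is constant, and
\begin{equation}\label{eb}
M:=\sup_{t\in\R}\norm{\Psi(t)}_\E<\infty.
\end{equation}
\end{theorem}

This result is from \cite{KK07}; Appendix~\ref{sect-existence} gives a short
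proof. By \eqref{sobolev} and \eqref{eb}, $\psi$ is bounded on $\R^2$. Also
\begin{equation}\label{holder}
\abs{\psi(x,t)-\psi(y,s)}\le M\abs{x-y}^{1/2}+2M\abs{t-s}^{1/2},
\end{equation}
by the Cauchy-Schwarz inequality in $x$ and the first inequality of
\eqref{sobolev} for $\psi(\cdot,t)-\psi(\cdot,s)$.

\subsection*{Solitary waves and the main theorem}

\begin{definition}
A \emph{solitary wave} is a solution $\phi_\omega(x)e^{-i\omega t}$ of
\eqref{KG} with $\omega\in\R$ and $\phi_\omega\in H^1(\R)$.
The \emph{solitary manifold} $\bS\subset\E$ consists of the corresponding
states $(\phi_\omega,-i\omega\phi_\omega)$.
\end{definition}

The set $\bS$ contains zero. Nonzero solitary waves have $\abs{\omega}<m$,
because $\phi_\omega''=(m^2-\omega^2)\phi_\omega$ for $x\ne0$.

\begin{assumption}\label{assumption-a}
The bound \eqref{bound-below} holds, and $\alpha$ extends to a nonconstant
entire function.
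\end{assumption}

This covers all the potentials in the main theorem of \cite{KK07}, namely
\[
U(\psi)=\sum_{n=0}^{N}u_n\abs{\psi}^{2n},
\qquad u_n\in\R,\quad u_N>0,\quad N\ge2.
\]

\begin{theorem}[Main Theorem]\label{main-theorem}
Under Assumption~\ref{assumption-a}, every solution $\Psi\in C(\R,\E)$ of
\eqref{KG-cp} satisfies
\begin{equation}\label{attraction}
\lim_{t\to\pm\infty}\,\inf_{\Phi\in\bS}\rho(\Psi(t),\Phi)=0,
\end{equation}
where $\rho$ is any metric defining the topology of $\E_F$.
\end{theorem}

\subsection*{Strategy of the proof}

We denote the Fourier transforms in time and in space by
\[
\tilde g(\omega)=\int_\R e^{i\omega t}g(t)\,dt,
\qquad
\hat v(k)=\int_\R e^{-ikx}v(x)\,dx,
\]
and put $\Spec g=\supp\tilde g$. All convolutions are in $t$ only.

\begin{definition}
A \emph{filter} is a function $\chi(t)$ such that
$\tilde\chi\in C_0^\infty(\R)$ and $\tilde\chi=1$ in a neighborhood of $[-m,m]$.
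\end{definition}

We first show that $\psi-\chi*\psi$ decays locally for every filter $\chi$.
It follows that each limit $\beta$ of distant time translates of $\psi$ is fixed
by all filters. No nonzero free wave has this property. By reflection, the trace
$\gamma(t)=\beta(0,t)$ therefore controls $\beta$, and
$\Spec F(\gamma)\subset\Spec\gamma$. Liouville's theorem then forces $\gamma$ to
be a single harmonic.

\section{Separation of the dispersive component}
\label{sect-splitting}

\subsection*{Free waves}

Let $(v,\dot v)\in C(\R,\E)$ and $Lv=\delta(x)f(t)$, with $f$ continuous.
Then $\p_t^2\hat v+\omega_k^2\hat v=f(t)$, where $\omega_k=\sqrt{k^2+m^2}$.
Hence the amplitudes
\[
Z_\pm(k,t)=e^{\pm i\omega_kt}\bigl(\p_t\hat v(k,t)\mp i\omega_k\hat v(k,t)\bigr)
\]
satisfy
\begin{equation}\label{duhamel}
Z_\pm(k,t)-Z_\pm(k,s)=\int_s^te^{\pm i\omega_k\tau}f(\tau)\,d\tau.
\end{equation}
By Plancherel's theorem,
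\begin{equation}\label{plancherel}
\sum_\pm\norm{Z_\pm(\cdot,t)}_{L^2}^2=4\pi\norm{(v,\dot v)(t)}_\E^2.
\end{equation}
If $f=0$, we call $v$ a \emph{free wave}. The amplitudes are then constant in
time. So the free waves are exactly the functions
\begin{equation}\label{free}
v(x,t)=\sum_\pm\int_\R c_\pm(k)\,e^{ikx\mp i\omega_kt}\,\frac{dk}{\omega_k},
\qquad c_\pm\in L^2(\R),
\end{equation}
where $c_\pm=\pm iZ_\pm/(4\pi)$. We recall their local decay.

\begin{lemma}\label{lemma-free}
If $v$ is a free wave and $R>0$, then $\norm{(v,\dot v)(t)}_{\E,R}\to0$ as
$\abs{t}\to\infty$.
\end{lemma}

\begin{proof}
By \eqref{plancherel} and density, we may take
$c_\pm\in C_0^\infty(\R\setminus\{0\})$. Then $d\omega_k/dk\ne0$ on their
supports, and one integration by parts in \eqref{free} gives
$\abs{v}+\abs{v'}+\abs{\dot v}\le C(1+\abs{x})/\abs{t}$.
\end{proof}

\subsection*{Dispersive component}

From now on $\psi$ is the solution of \eqref{KG-cp}.

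\begin{proposition}\label{prop-decay}
Let $\chi$ be a filter and $\psi_d=\psi-\chi*\psi$. Then, for each $R>0$,
\[
\norm{(\psi_d,\dot\psi_d)(t)}_{\E,R}\to0,\qquad\abs{t}\to\infty.
\]
\end{proposition}

\begin{proof}
The function $f(t)=F(\psi(0,t))$ is bounded and continuous. We have
$(\psi_d,\dot\psi_d)\in C(\R,\E)$ and
\[
L\psi_d=\delta(x)h(t),\qquad h=f-\chi*f.
\]

We claim that $h\in L^2(\R)$. Let $f_T=f\,\mathbf{1}_{[-T,T]}$. By
\eqref{duhamel} for $v=\psi$,
$\tilde f_T(\pm\omega_k)=Z_\pm(k,T)-Z_\pm(k,-T)$. Since $d\omega_k/dk\le1$,
\eqref{plancherel} and \eqref{eb} give
\[
\int_{\abs{\omega}>m}\abs{\tilde f_T(\omega)}^2\,d\omega
\le\sum_\pm\int_0^\infty\abs{\tilde f_T(\pm\omega_k)}^2\,dk\le16\pi M^2.
\]
The functions $f_T-\chi*f_T$ have Fourier transforms
$(1-\tilde\chi)\tilde f_T$, so they are bounded in $L^2$. They converge to $h$
pointwise as $T\to\infty$, and Fatou's lemma proves the claim.

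Now put $k(\omega)=\sqrt{\omega^2-m^2}>0$ for $\abs{\omega}>m$, and
\[
w(x,t)=\frac1{2\pi}\int_{\abs{\omega}>m}
\tilde h(\omega)\,\frac{\sin(k(\omega)x)}{2k(\omega)}\,e^{-i\omega t}\,d\omega.
\]
The function $\tilde h\in L^2$ vanishes near $[-m,m]$. Hence the integral
converges absolutely, and $dk/d\omega$ is bounded on $\supp\tilde h$.
The substitution $\omega=\pm\omega_k$ therefore brings $w$ to the form
\eqref{free}, with
$c_\pm(k)=\tilde h(\pm\omega_k)\sgn k/(8\pi i)\in L^2$. So $w$ is a free wave.

The identity $(\p_x^2+k^2)\sin(k\abs{x})=2k\,\delta(x)$ gives
$L[w(\abs{x},t)]=-\delta(x)h(t)$. Thus $v(x,t)=\psi_d(x,t)+w(\abs{x},t)$ is also
a free wave. Apply Lemma~\ref{lemma-free} to $v$ and $w$.
\end{proof}

\section{Bound component}
\label{sect-bound}

\subsection*{Compactness}

Let $\abs{s_j}\to\infty$. By \eqref{holder} and the Arzel\`a-Ascoli theorem, we
can pass to a subsequence such that
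\begin{equation}\label{limit}
\psi_j(x,t):=\psi(x,s_j+t)\to\beta(x,t)
\quad\text{locally uniformly in }\R^2.
\end{equation}
As in \cite{KK07}, such a limit $\beta$ is called an
\emph{omega-limit trajectory}. It is bounded and continuous. It solves
\eqref{KG}, since \eqref{limit} allows us to pass to the limit in each term.

\begin{proposition}\label{prop-beta}
Let $\beta$ be as in \eqref{limit}. Then:
\begin{enumerate}
\item[(i)] $\chi*\beta=\beta$ for every filter $\chi$;
\item[(ii)] $\beta\in C^\infty(\R,H^1)$, and each $\p_t^n\beta$, $n\ge0$, is
bounded in $H^1$;
\item[(iii)] $\Psi(s_j)\to(\beta,\dot\beta)|_{t=0}$ in $\E_F$.
\end{enumerate}
\end{proposition}

\begin{proof}
For every Schwartz function $\mu(t)$, dominated convergence gives
\begin{equation}\label{mu-limit}
\mu*\psi_j\to\mu*\beta\quad\text{locally uniformly in }\R^2.
\end{equation}
Since $\psi_j-\chi*\psi_j\to0$ pointwise by Proposition~\ref{prop-decay}, we get
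(i).

The bound $\norm{(\mu*\psi_j)(\cdot,t)}_{H^1}\le C\norm{\mu}_{L^1}$ passes to
$\mu*\beta$ by weak lower semicontinuity of the norm. As $\beta=\chi*\beta$ and
the translates of $\chi$ form a smooth curve in $L^1$, this gives (ii).

Finally, let $b_j=\chi*\psi_j-\beta=\chi*(\psi_j-\beta)$. By \eqref{mu-limit},
$b_j$, $\dot b_j$ and $\ddot b_j$ tend to zero locally uniformly. For $x\ne0$ we
have $b_j''=\ddot b_j+m^2b_j$. So at $t=0$ both $b_j$ and $b_j''$ tend to zero
uniformly on $(-R,0)$ and on $(0,R)$, and then so does $b_j'$, by Taylor's
formula. Together with Proposition~\ref{prop-decay}, this shows that
\[
\Psi(s_j)-(\beta,\dot\beta)|_{t=0}
=(\psi_d,\dot\psi_d)|_{t=s_j}+(b_j,\dot b_j)|_{t=0}\to0
\quad\text{in }\E_F.
\qedhere
\]
\end{proof}

\subsection*{Uniqueness from the trace}

\begin{lemma}\label{lemma-unique}
Let $v\in C^2(\R,H^1)$ be bounded in $H^1$. Suppose that $Lv=0$ for $x\ne0$ and
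that $\chi*v=v$ for every filter $\chi$. If $v(0,t)=0$ for all $t$, then $v=0$.
\end{lemma}

\begin{proof}
Restrict $v$ to either half-line and extend it oddly in $x$. On the half-line
$v''=\ddot v+m^2v$ is continuous up to $x=0$, and $v(0,t)=0$. So the extension
is $C^1$ in $x$ across the origin, and hence is a free wave \eqref{free}.
It is fixed by every filter, which means that
$c_\pm(k)=\tilde\chi(\pm\omega_k)c_\pm(k)$.
But $\omega_k>m$ for $k\ne0$, while $\tilde\chi$ can be supported in any
neighborhood of $[-m,m]$. Thus $c_\pm=0$ almost everywhere.
\end{proof}

\section{Nonlinear spectral analysis}
\label{sect-spectral}

Fix an omega-limit trajectory $\beta$ and put $\gamma(t)=\beta(0,t)$. By
Proposition~\ref{prop-beta}, $\gamma$ and $\dot\gamma$ are bounded and
$\Spec\gamma\subset[-m,m]$. We show in three steps that
\begin{equation}\label{harmonic}
\dot\gamma+i\omega\gamma=0\quad\text{for some }\omega\in\R.
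\end{equation}

\subsection*{Step 1}

\begin{lemma}\label{lemma-inclusion}
$\Spec F(\gamma)\subset\Spec\gamma$.
\end{lemma}

\begin{proof}
Let $\tilde\mu\in C_0^\infty(\R\setminus\Spec\gamma)$, so that $\mu*\gamma=0$.
By Proposition~\ref{prop-beta}, Lemma~\ref{lemma-unique} applies to $\mu*\beta$,
and so $\mu*\beta=0$. Convolving the equation $L\beta=\delta(x)F(\gamma)$ with
$\mu$, we get $\mu*F(\gamma)=0$. Hence the Fourier transform of $F(\gamma)$
vanishes outside $\Spec\gamma$.
\end{proof}

\subsection*{Step 2}

We use the Paley-Wiener-Schwartz theorem in the following form.
\emph{A continuous function $g$ on $\R$ with $\abs{g}\le1$ and compact spectrum
extends to an entire function, and for each $b\in\R$}
\begin{equation}\label{PW}
\Spec g\subset(-\infty,b]
\quad\Longleftrightarrow\quad
\abs{g(z)}\le e^{b\Im z}\ \text{ for }\Im z\ge0.
\end{equation}
The usual statement \cite[Theorem 7.3.1]{H90} has an extra factor
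$C(1+\abs{z})^n$ on the right. To remove it, apply the maximum principle to
$g(z)e^{ibz}(1-i\varepsilon z)^{-n-1}$ in the upper half-plane and let
$\varepsilon\to0+$.

\begin{lemma}\label{lemma-liouville}
Let $g\not\equiv0$ be a bounded continuous function with compact spectrum.
Let $a$ be an entire function that is real and bounded on $\R$.
If $\Spec(ag)\subset\Spec g$, then $a$ is constant.
\end{lemma}

\begin{proof}
After multiplying $g$ by a suitable $e^{ibt}$ and both functions by positive
constants, we may assume that $\max\Spec g=0$ and that $\abs{g},\abs{a}\le1$ on
$\R$. By \eqref{PW}, $\abs{g}\le1$ and $\abs{ag}\le1$ in the upper half-plane.
So the continuous function $p=\log\max(1,\abs{a})\ge0$ vanishes on $\R$ and
satisfies
\[
\log\abs{a(z)}\le p(z)\le-\log\abs{g(z)},\qquad\Im z\ge0.
\]
Let $P_R$ be the harmonic function in the half-disc
$D_R=\{\abs{z}<R,\ \Im z>0\}$ that equals $p$ on the boundary. Since
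$\log\abs{a}$ and $\log\abs{g}$ are subharmonic, the maximum principle gives
\begin{equation}\label{sandwich}
\log\abs{a(z)}\le P_R(z)\le-\log\abs{g(z)},\qquad z\in D_R.
\end{equation}
By odd reflection and Poisson's formula for the disc,
\[
P_R(z)=\frac1{2\pi}\int_0^\pi
\frac{4(R^2-\abs{z}^2)\,\Im z\,\Im\zeta}
{\abs{\zeta-z}^2\,\abs{\bar\zeta-z}^2}\,p(\zeta)\,d\theta,
\qquad\zeta=Re^{i\theta}.
\]
The integrand is nonnegative. Hence, for fixed $z$ and $R\to\infty$,
\[
P_R(z)=(1+o(1))\,c_R\Im z,
\qquad
c_R=\frac{2}{\pi R}\int_0^\pi p(Re^{i\theta})\sin\theta\,d\theta\ge0.
\]
With $c=\liminf_{R\to\infty}c_R$, the inequalities \eqref{sandwich} yield
\[
\log\abs{a(z)}\le c\Im z\le-\log\abs{g(z)},\qquad\Im z>0.
\]
The second inequality shows that $c$ is finite and, by \eqref{PW}, that
$\Spec g\subset(-\infty,-c]$. As $\max\Spec g=0$, we have $c=0$.
The first inequality now gives $\abs{a}\le1$ in the upper half-plane. Since
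$a(\bar z)=\overline{a(z)}$, the same holds in $\C$, and Liouville's theorem
applies.
\end{proof}

\begin{remark}\label{remark-classical}
If $a$ has compact spectrum, the lemma is a special case of the Titchmarsh
theorem. The general case can be reduced to that one by Krein's theorem on
entire functions of bounded type in both half-planes \cite{Kr47}. Poisson's
formula in a large half-disc is Nevanlinna's classical route to theorems of
Phragm\'en-Lindel\"of type; see \cite{B54,L96} for this circle of ideas.
\end{remark}

\subsection*{Step 3}

If $\gamma\equiv0$, then \eqref{harmonic} is trivial. Otherwise we apply
Lemma~\ref{lemma-liouville} twice with $g=\gamma$. The functions $\gamma(z)$ and
$\gamma^*(z)=\overline{\gamma(\bar z)}$ are entire.

First take $a=\alpha(\gamma\gamma^*)$, which is entire by
Assumption~\ref{assumption-a}. On $\R$ it is real and bounded, and
$a\gamma=F(\gamma)$. By Lemmas~\ref{lemma-inclusion} and~\ref{lemma-liouville},
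$\alpha(\abs{\gamma(t)}^2)$ is constant. The level sets of $\alpha$ are discrete
and $\gamma$ is continuous, so $\abs{\gamma(t)}^2$ is a constant $r>0$.

Next take $a=i\dot\gamma\gamma^*/r$. It is bounded on $\R$, and it is real there
because $\abs{\gamma}$ is constant. The product $a\gamma=i\dot\gamma$ has its
spectrum in $\Spec\gamma$. Hence $a$ is a real constant $\omega$, which is
\eqref{harmonic}.

\subsubsection*{Conclusion of the proof of Theorem~\ref{main-theorem}}

By \eqref{harmonic} and Proposition~\ref{prop-beta}, the function
$v=\dot\beta+i\omega\beta$ satisfies the hypotheses of Lemma~\ref{lemma-unique}.
So $v=0$, and the solution $\beta(x,t)=\beta(x,0)e^{-i\omega t}$ of \eqref{KG}
is a solitary wave. By Proposition~\ref{prop-beta}~(iii), every sequence
$s_j\to\pm\infty$ thus has a subsequence along which $\Psi(s_j)$ converges in
$\E_F$ to a point of $\bS$. This proves \eqref{attraction}. \qed

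\appendix

\section{Appendix: A two-frequency solution}
\label{sect-example}

This appendix is not used in the proof. It shows that the continuation of
$\alpha$ to the complex plane in Step~3 cannot be replaced by smoothness and
strict monotonicity. Multifrequency solutions of other models were constructed
in \cite{KK09,KK10}.

\begin{proposition}
There is a real analytic, strictly decreasing function $\alpha$ on $[0,\infty)$
for which \eqref{bound-below} holds but \eqref{attraction} fails for some
solution.
\end{proposition}

\begin{proof}
Fix $0<\omega<m/3$, put $\kappa_n=\sqrt{m^2-n^2\omega^2}$ for $n=1,3$, and let
\[
\psi(x,t)=\tfrac74e^{-\kappa_1\abs{x}}\sin\omega t
-\tfrac14e^{-\kappa_3\abs{x}}\sin3\omega t.
\]
With $s=\sin\omega t$ we have
\[
\psi(0,t)=s+s^3,\qquad
L\psi=\delta(x)\bigl(2\kappa_3\psi(0,t)+\tfrac72(\kappa_1-\kappa_3)s\bigr).
\]
For $r\ge0$ let $\sigma(r)\ge0$ solve $\sigma(1+\sigma)^2=r$. This function is
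real analytic and strictly increases to infinity, and
$s^2=\sigma(\psi(0,t)^2)$. Therefore $\psi$ solves \eqref{KG} with
\[
\alpha(r)=2\kappa_3+\frac{7(\kappa_1-\kappa_3)}{2(1+\sigma(r))}.
\]
Since $\alpha$ decreases to $2\kappa_3$, the potential
$U(\psi)=-\frac12\int_0^{\abs{\psi}^2}\alpha(r)\,dr$ satisfies
\eqref{bound-below} with any $B\in(\kappa_3,m)$.

The solution returns periodically to the state $(0,\dot\psi(\cdot,0))$, and
$\dot\psi(0,0)=\omega\ne0$. This state is not in the $\E_F$-closure of $\bS$,
because every $(\phi,\pi)\in\bS$ satisfies
$\norm{\pi}_{L^2(-1,1)}\le m\norm{\phi}_{L^2(-1,1)}$.
\end{proof}

\section{Appendix: Global well-posedness}
\label{sect-existence}

We prove Theorem~\ref{theorem-wp} by the standard Galerkin method.
For $-T\le s\le t\le T$,
\begin{equation}\label{source}
\int_\R\Bigl|\int_s^te^{\pm i\omega_k\tau}f(\tau)\,d\tau\Bigr|^2dk
\le C_T\int_s^t\abs{f(\tau)}^2\,d\tau.
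\end{equation}
Indeed, for $\abs{k}\le1$ use the Cauchy-Schwarz inequality. For $\abs{k}\ge1$
change the variable to $\omega_k$ and use Plancherel's theorem.

\subsection*{Uniqueness}

Let $\Psi_1,\Psi_2\in C(\R,\E)$ solve \eqref{KG-cp}. Since $F$ is locally
Lipschitz, \eqref{duhamel}, \eqref{plancherel}, \eqref{source} and
\eqref{sobolev} give
\[
\norm{\Psi_1(t)-\Psi_2(t)}_\E^2
\le C\,\Bigl|\int_0^t\norm{\Psi_1(\tau)-\Psi_2(\tau)}_\E^2\,d\tau\Bigr|,
\qquad\abs{t}\le T.
\]
By Gronwall's inequality, $\Psi_1=\Psi_2$.

\subsection*{Existence and energy conservation}

Let $\Pi_n$ be the Fourier projection onto $\abs{k}\le n$. The problem
\[
L\psi_n=(\Pi_n\delta)(x)f_n(t),\qquad
f_n(t)=F(\psi_n(0,t)),\qquad
\Psi_n(0)=\Pi_n\Psi_0
\]
is an ordinary differential equation in the Hilbert space $\Pi_n\E$, with a
locally Lipschitz right-hand side. It conserves $\mathcal{H}$, because
\[
\frac{d}{dt}\,\frac12\norm{\Psi_n(t)}_\E^2
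=\Re\bigl(\,\overline{f_n(t)}\,\dot\psi_n(0,t)\bigr)
=-\frac{d}{dt}\,U(\psi_n(0,t)).
\]
By \eqref{sobolev} and \eqref{bound-below},
$\mathcal{H}(\Psi)\ge A+\frac{m-B}{2m}\norm{\Psi}_\E^2$ on $\E$. Also
$\mathcal{H}(\Pi_n\Psi_0)\to\mathcal{H}(\Psi_0)$. So the $\Psi_n$ exist for all
times and are bounded in $\E$, uniformly in $n$ and $t$.

The $\psi_n$ therefore obey \eqref{holder} with a common constant. Along a
subsequence, $\psi_n\to\psi$ and $f_n\to f=F(\psi(0,\cdot))$ locally uniformly.
If $Z^0_\pm$ are the amplitudes of $\Psi_0$, then, as in \eqref{duhamel}, the
amplitudes of $\psi_n$ are
\[
\mathbf{1}_{[-n,n]}(k)
\Bigl(Z^0_\pm(k)+\int_0^te^{\pm i\omega_k\tau}f_n(\tau)\,d\tau\Bigr).
\]
By \eqref{source}, they converge in $C([-T,T],L^2)$ for every $T$. By
\eqref{plancherel}, $\Psi_n\to\Psi=(\psi,\dot\psi)$ in $C([-T,T],\E)$.
Hence $\Psi\in C(\R,\E)$ solves \eqref{KG-cp}, conserves the energy, and
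satisfies \eqref{eb}. \qed

\end{document}
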